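# The Page curve of BCFT black holes at finite central charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this note, we revisit the boundary conformal field theory (BCFT) model of a black hole in equilibrium with its radiation, introduced by Rozali, Sully, Van Raamsdonk, Waddell and Wakeham. We take the number of boundary degrees of freedom $c_{bdy}=6\log g$ to be large, but keep the bulk central charge $c>1$ finite. For any unitary BCFT, we bound the von Neumann entropy of the radiation from both sides using only $c$, $g$ and the spectrum of boundary primaries. The bounds agree at leading order in $\log g$ when this spectrum is sparse below $(c-1)/24$. The entropy then grows at the rate $(c-1)/3$ and saturates at the Page time $c_{bdy}/(c-1)$. The holographic Page curve is the large $c$ limit of this result. We do not assume a gravity dual, vacuum block dominance or any condition on OPE coefficients, and we make no continuation in replica number.

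## 1 Introduction

### Background

Quantum extremal surfaces explain how the entropy of Hawking radiation can stop growing at the Page time [2]. A particularly simple example was given in [1]. Two copies of a two-dimensional BCFT are placed in the thermofield double state at temperature $1/2\pi$. The boundary degrees of freedom play the role of a two-sided black hole, and the bulk CFT carries the radiation. For large boundary entropy $\log g$, the entropy of the radiation at time $\eta$ was found to be

$$
S(\eta)-S(0)\approx\min\Big(\frac c3\,\eta,\;2\log g\Big),\qquad \eta_{Page}\approx\frac{c_{bdy}}{c}.\tag{1.1}
$$

The existing derivations of (1.1) take $c\to\infty$. One uses a classical end-of-the-world brane [1]. Another, following [4], assumes that vacuum blocks dominate the replica correlators, which requires conditions on OPE data as well as on the spectrum [3]. A third averages over an ensemble of CFT data [5]. However, it is large $\log g$ that makes the Page time long. It is natural to ask whether a sharp Page transition survives at finite $c$, and when it occurs.

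At finite $c$, correlations between distant regions can be bounded by thermal partition functions [6,7]. The strongest such bound that we know of is due to Jia [8]; see [9] for a related estimate. In our setting, it says that the mutual information between the two sides of the black hole obeys

$$
I(\ell)\le\log\mathrm{Tr}\,e^{-2\ell L_0},\tag{1.2}
$$

where $\ell\approx2\eta$ and the trace is over boundary operators. A black hole spectrum has about $g^2$ primaries near $h=(c-1)/24$. The right side of (1.2) then becomes small only at $\eta\approx2c_{bdy}/(c-1)$, which is twice the expected time even at large $c$.

### Summary and outline

Write $c=1+6Q^2$, and define

$$
r(h)=\begin{cases}Q^2\big(1-\sqrt{1-4h/Q^2}\,\big)& h\le Q^2/4,\\[2pt] Q^2& h\ge Q^2/4.\end{cases}\tag{1.3}
$$

Our main result is the following. For any $\mu,\delta>0$ there is an $\ell_0$, depending only on $c$, $\mu$ and $\delta$, such that every unitary BCFT with central charge $c>1$ satisfies

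$$
I(\ell)\le\delta+\log\Big(1+e^{\delta\ell}\sum_{h>0}e^{-\mu h-r(h)\ell}\Big)\tag{1.4}
$$

for $\ell>\ell_0$. The sum is over non-vacuum boundary Virasoro primaries, with multiplicity. At the threshold $h=Q^2/4$ we have $r(h)=4h$, twice the exponent in (1.2). For the same range of $\ell$, we also show that

$$
I(\ell)\ge2\log g-(Q^2+\delta)\ell.\tag{1.5}
$$

Now consider a sequence of BCFTs with fixed $c$ and $g\to\infty$. Suppose that the number of non-vacuum boundary primaries of weight at most $h$ obeys

$$
N(h)\le g^{\,2r(h)/Q^2+o(1)}\,e^{Kh}\tag{1.6}
$$

uniformly in $h$, for some constant $K$. Then the two bounds meet, and

$$
\boxed{\,S(\eta)-S(0)=\min\Big(\frac{c-1}{3}\,\eta,\;2\log g\Big)+o(\log g),\qquad \eta_{Page}\sim\frac{c_{bdy}}{c-1}\,}\tag{1.7}
$$

uniformly in $\eta\ge0$. If the boundary spectrum also has a fixed gap, the mutual information itself tends to zero after the Page time.

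The bound (1.2) is weak because it is dominated by rare configurations in which the connected extremal surface is unusually short. We remove them using an area operator built from the stress tensor. This strategy is borrowed from proofs of the cutoff phenomenon for random walks [11], and (1.6) is the analogue of the Sarnak–Xue density condition [12]. It is also related to fixed-area states [13] and to the identification of area with Virasoro momentum [14]. The shift $c\to c-1$ in (1.5) reflects the fact that conserved currents do not scramble, as was understood for Rényi entropies in [10].

We work at the usual level of rigor of two-dimensional CFT. In particular, we take as given the standard convergence, analyticity and crossing properties of Virasoro blocks, stated in section 2. We derive (1.4) in section 3, and (1.5) and (1.7) in section 4. Section 5 contains a discussion.

## 2 Basic setup

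We consider a unitary BCFT with $c>1$, a modular invariant bulk theory, and a discrete boundary spectrum with a unique vacuum. The radiation system $R$ consists of the points at distance greater than a fixed $y_0>0$ from the boundary in the two copies. Its complement has two components $A$ and $B$, each containing one boundary.

As in [1], the thermofield double path integral maps to the exterior of the unit disc. The two entangling points have the conformal invariant

$$
\frac{|z_1-z_2|^2}{(|z_1|^2-1)(|z_2|^2-1)}=\frac{\cosh^2\eta}{\sinh^2y_0}
$$

after continuation to Lorentzian time. The configuration is therefore equivalent to the vacuum on a half-line, with

$$
A=[0,1],\quad R=[1,e^\ell],\quad B=[e^\ell,\infty),\qquad \sinh\frac\ell2=\frac{\cosh\eta}{\sinh y_0}.\tag{2.1}
$$

In particular, $\ell=2\eta+O(1)$. In the original frame $S_A$ and $S_B$ are time independent and the full state is pure. Writing $I(\ell)=I(A:B)$, we have

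$$
S(\eta)-S(0)=I(\ell(0))-I(\ell(\eta)).\tag{2.2}
$$

We will also need the relative entropy $D(\ell)$, on $R$, between the BCFT vacuum and the vacuum without a boundary. The stress tensor vanishes in both states, so $D=\frac c3\log\frac{e^\ell-1}{\epsilon}-S_R$. A cut at distance $y$ from the boundary has entropy $\frac c6\log\frac{2y}{\epsilon}+\log g$ [15]. Combining these gives

$$
I(\ell)=2\log g-\frac c3\log\sinh\frac\ell2+D(\ell).\tag{2.3}
$$

By monotonicity of relative entropy, $I$ decreases with $\ell$ and $D$ increases. We use density matrix notation, but the relative entropies and Rényi divergences below are defined directly in the continuum [16].

By the method of images, the two components of the stress tensor form a single chiral field $T(u)$ on the plane. In this picture the radiation occupies the interval $R$ and its image $\bar R=-R$. We write $w=\log u$.

### 2.1 Virasoro crossing

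We use the notation $Q=b+b^{-1}$, $h(\alpha)=\alpha(Q-\alpha)$ and $\alpha=Q/2+iP$, with $\mathrm{Re}\,b>0$. Below threshold we take $0\le\alpha\le Q/2$, so that $r(h)=2Q\alpha$. We need two standard results.

First, the modular transform of the character of weight $h$ is an integral over characters of weight $Q^2/4+P^2$, $P\ge0$, with kernel

$$
\mathbb S_h(P)=2\sqrt2\cosh\big(2\pi(Q-2\alpha)P\big)\quad(h>0),\qquad \mathbb S_0(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b).\tag{2.4}
$$

Torus correlators of $T$ are obtained from characters by modular covariant differential operators [17]. The same kernel therefore transforms traces with stress tensor insertions.

Second, consider a four-holed sphere with two holes of momentum $\alpha_1$ and two of momentum $\alpha_2$. The vacuum block in the channel $(11)(22)$ is a superposition of blocks in the channel $(12)(12)$, with kernel [18,19]

$$
\mathbb F(\alpha_s)=\frac{\Gamma_b(2Q)}{\sqrt2\,\Gamma_b(Q)^3}\,\mathbb S_0(P_s)\,\frac{\prod_{\pm\pm\pm}\Gamma_b(\frac Q2\pm iP_1\pm iP_2\pm iP_s)}{\prod_{k=1,2,s}\Gamma_b(Q+2iP_k)\Gamma_b(Q-2iP_k)}.\tag{2.5}
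$$

This holds for any descendant states in the holes, and extends to general external momenta by analytic continuation. The function $\Gamma_b$ has no zeros, and has poles at $-mb-n/b$ for integers $m,n\ge0$. For generic external momenta, the superposition therefore consists of the line $\alpha_s\in Q/2+i\mathbb R$ and those points

$$
\alpha_s=\hat\alpha_1+\hat\alpha_2+mb+n/b,\qquad\hat\alpha_i\in\{\alpha_i,\,Q-\alpha_i\},\tag{2.6}
$$

that have $\mathrm{Re}\,\alpha_s<Q/2$. As usual, we take the sewing expansions of blocks to converge absolutely and to be analytic in the external momenta.

### 2.2 A free field on an interval

Let $J=(u_1,u_2)$ be an interval, and let $\mathrm{Vir}(J)$ be the algebra generated by $T$ in $J$. The coordinate $x=(u-u_1)/(u_2-u)$ maps $J$ to $x>0$. On the $x$ line, introduce an auxiliary chiral boson with

$$
\langle\phi_0(x)\phi_0(x')\rangle=-\tfrac12\log(x-x'),\qquad T=-:\!(\partial\phi_0)^2\!:+\,Q\,\partial^2\phi_0.\tag{2.7}
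$$

This $T$ is Hermitian and has the vacuum correlators of a stress tensor with central charge $c$ [20]. Thus $\mathrm{Vir}(J)$ is a subalgebra of the algebra generated by $\partial\phi_0$ on $x>0$.

The modular flow of the larger algebra is dilation of $x$, which preserves the subalgebra. Takesaki's theorem [21] then gives a conditional expectation $E$ onto $\mathrm{Vir}(J)$. This is a completely positive map with $E(1)=1$ and

$$
\langle T\cdots T\,E(a)\rangle=\langle T\cdots T\,a\rangle.\tag{2.8}
$$

It turns free field operators into operators of our BCFT and preserves inequalities between them.

In the coordinate $w$, the free field is

$$
\phi(w)=\phi_0(x(w))+\tfrac Q2\log x'(w).\tag{2.9}
$$

The exponential $e^{2\gamma\phi}$ has charge $\gamma$ and weight $h(\gamma)$. The endpoint $u_2$, where $x=\infty$, carries the background charge $Q$. We call it the marked point.

To evaluate $E(a)$ inside any amplitude, surround $J$ by a contour. The path integral inside prepares a state in the vacuum module, and this state is fixed by the overlaps (2.8). Inserting $E(a)$ is therefore the same as inserting $a$ together with the marked point, and projecting onto the vacuum module on the contour. In other words, $E(a)$ is a Virasoro vacuum OPE block [22].

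## 3 Upper bound on the mutual information

In this section we derive (1.4). All constants will depend only on $c$, $\mu$ and $\delta$.

### Removing rare configurations

Let $\sigma=\rho_A\otimes\rho_B$. For a positive operator $O$ localized in $R$, define

$$
\rho_O=\mathrm{Tr}_R\big(O|0\rangle\langle0|\big),\qquad Z(O)=\mathrm{Tr}\big[(\sigma^{-1/4}\rho_O\,\sigma^{-1/4})^2\big].\tag{3.1}
$$

If $0\le O\le1$, then $\rho_{AB}=\rho_O+\rho_{1-O}$ is a sum of two positive terms, with traces $p=\langle O\rangle$ and $1-p$. Positivity also gives $Z(1-O)\le Z(1)$.

Relative entropy is convex. For any state $\tau$ it is bounded by the sandwiched Rényi divergence, $S(\tau\|\sigma)\le\log\mathrm{Tr}[(\sigma^{-1/4}\tau\sigma^{-1/4})^2]$ [16]. Applying these facts to $I=S(\rho_{AB}\|\sigma)$, we find

$$
I\le p\log Z(O)+(1-p)\log Z(1)+2H_2(p),\tag{3.2}
$$

where $H_2$ is the binary entropy. We want an $O$ for which $p$ is close to one and $Z(O)$ is much smaller than $Z(1)$.

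### The annulus amplitude

The operator $\rho_O$ is a path integral with cuts along $A$ and $B$. The modular flows of these regions are geometric, so each factor of $\sigma^{-1/4}$ removes a wedge of angle $\pi/2$ on one side of each cut. In the doubled plane, the wedges fill the regions $|u|<1$ and $|u|>e^\ell$.

What remains is the cylinder $0<\mathrm{Re}\,w<\ell$, $w\sim w+2\pi i$, with $O$ inserted on the real axis. It defines an operator $X_O$ on the space of boundary operators, and

$$
Z(O)=\mathrm{Tr}\,X_O^\dagger X_O,\qquad X_1=e^{-\ell L_0}.\tag{3.3}
$$

The normalization is fixed by $\langle0|X_1|0\rangle=\mathrm{Tr}\,\rho_{AB}=1$. For $O=1$ this is the construction of [6,8], and it gives (1.2).

We now take $O\in\mathrm{Vir}(R)$. Then $X_O$ preserves each Virasoro module, so

$$
Z(O)=Z_0(O)+\sum_{h>0}Z_h(O),\tag{3.4}
$$

where $Z_h(O)$ depends on the theory only through $c$.

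Each $Z_h$ is a chiral torus amplitude. We can quantize it in the other direction, on a circle of length $2\ell$ with Hamiltonian $H=\frac\pi\ell(L_0-\frac c{24})$. By (2.4),

$$
Z_h(O)=e^{-c\ell/12}\int_0^\infty dP\;\mathbb S_h(P)\;\mathrm{Tr}_P\big(O\,\tilde O\,e^{-2\pi H}\big).\tag{3.5}
$$

Here the trace is over the unitary module of weight $Q^2/4+P^2$, and $\tilde O$ is the CPT image of $O$ on the other half of the circle.

The operators $O$ and $\tilde O$ are positive and commute. The trace in (3.5) is therefore non-negative and increases with $O$. For $0<h\le Q^2/4$, the kernel $\mathbb S_h$ is at least $2\sqrt2$ and decreases with $h$. Above threshold it is $2\sqrt2$ times a cosine. Also $\mathbb S_0\ge0$. It follows that

$$
Z_h(O)\le Z_h(O')\qquad\text{if }\ 0\le O\le O',\quad 0\le h\le Q^2/4,\tag{3.6}
$$

$$
Z_h(O)\le Z_{h'}(O)\qquad\text{if }\ O\ge0,\quad h\ge h',\quad 0<h'\le Q^2/4.\tag{3.7}
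$$

The second inequality lets us control the whole spectrum using finitely many weights.

To make the sum over $h$ converge, we leave a gap of length $\mu/4$ at each end of the cylinder. Then $X_O=e^{-\mu L_0/4}X'_O\,e^{-\mu L_0/4}$, where the prime refers to the inner cylinder of length $L=\ell-\mu/2$. This gives

$$
Z_h(O)\le e^{-\mu h}Z'_h(O).\tag{3.8}
$$

The inequalities (3.6) and (3.7) hold equally for $Z'_h$. For the rest of this section, we shift $w$ so that the inner cylinder is $0<\mathrm{Re}\,w<L$.

### An area operator

Apply section 2.2 to the interval $1<w<L-1$, with the marked point at $L-1$. Choose smooth bumps of fixed shape and unit integral, $f_-$ supported in $(2,3)$ and $f_+$ supported in $(L-3,L-2)$. Define

$$
\mathcal A=2Q\int dw\,\big(f_+(w)-f_-(w)\big)\,\phi(w).\tag{3.9}
$$

This is a smeared current plus a constant, so its vacuum distribution is exactly Gaussian. On the support of $f_-$, $x'(w)$ is of order $e^{-L}$. On the support of $f_+$, it is of order one. From (2.7) and (2.9),

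$$
\langle\mathcal A\rangle=Q^2L+O(1),\qquad\mathrm{Var}\,\mathcal A=2Q^2L+O(1).\tag{3.10}
$$

At large $c$, the mean is the growing part of the area term for the connected extremal surface in [1].

For a small $\varepsilon>0$, we choose

$$
O=E\big(\theta(\mathcal A-\mathcal A_*)\big),\qquad\mathcal A_*=(1-\varepsilon)Q^2L,\tag{3.11}
$$

where $\theta$ is the step function. Since $E$ is positive, $0\le O\le1$. Since $E$ preserves the vacuum, the Gaussian tail bound gives

$$
1-p\le\text{const}\times e^{-\varepsilon^2Q^2L/4}.\tag{3.12}
$$

Positivity of $E$ also gives, for every $\lambda>0$,

$$
O\le e^{-\lambda\mathcal A_*}\,W_\lambda,\qquad W_\lambda=E\big(e^{\lambda\mathcal A}\big).\tag{3.13}
$$

We are free to use a different $\lambda$ in each Virasoro module.

### Exponential moments from crossing

Fix $h=h(\alpha)$ with $0<\alpha<Q/2$. We will show that $Z'_h(W_\lambda)$ stays bounded as $L\to\infty$ for generic $\lambda$ with $0<\lambda Q<\alpha$.

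Set $\gamma=-\lambda Q$. Up to an $L$-independent factor, $e^{\lambda\mathcal A}$ is a product of two smeared exponentials. The one near $w=2$ prepares a state in the Fock module of charge $\gamma$. The other, together with the marked point, prepares a state of charge $Q-\gamma$. For generic $\gamma$, both Fock modules are Verma modules of weight $h(\gamma)$.

In the coordinate $w$, these two states do not depend on $L$. Only their separation does. As a check on the normalization, (3.10) gives

$$
\langle W_\lambda\rangle=e^{(\lambda+\lambda^2)Q^2L+O(1)}=e^{-h(\gamma)L+O(1)},
$$

which is the behavior of a two-point function of weight $h(\gamma)$ on the cylinder.

By section 2.2, $X'_{W_\lambda}$ in the module $h$ is a vacuum block on a four-holed sphere. Two holes are the ends of the cylinder, with momentum $\alpha$. The other two contain the states just described, with momentum $\gamma$.

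The operator $W_\lambda$ is unbounded, but this causes no difficulty. By (3.5), the torus amplitude with $W_\lambda$ on both halves is the Laplace transform in $\lambda$ of a positive measure. For imaginary $\lambda$ the insertions are bounded, and the transform equals the block. Since the block is entire in $\lambda$, the transform converges and equals the block for real $\lambda$ as well.

We now cross to the channel in which each end of the cylinder fuses with the nearby insertion. The intermediate cut runs around the middle of the cylinder, so

$$
X'_{W_\lambda}\Big|_h=\int d\alpha_s\;\mathbb F(\alpha_s)\;Y_+(\alpha_s)\,e^{-(L-8)L_0}\,Y_-(\alpha_s).\tag{3.14}
$$

The integral includes the residues at the points (2.6). The operators $Y_\pm$ are the chiral amplitudes of the two end segments of length four, and do not depend on $L$. Between them, $L_0$ acts in the module $\alpha_s$.

By (2.6), every momentum in (3.14) satisfies $0<\alpha+\gamma\le\mathrm{Re}\,\alpha_s\le Q/2$. Hence

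$$
\mathrm{Re}\,h(\alpha_s)=\mathrm{Re}\,\alpha_s\,(Q-\mathrm{Re}\,\alpha_s)+(\mathrm{Im}\,\alpha_s)^2>0.
$$

Substituting (3.14) into $\mathrm{Tr}\,X'^\dagger X'$ gives an absolutely convergent sewing expansion, and every term decreases in modulus as $L$ increases. Thus $Z'_h(W_\lambda)$ is bounded. With (3.6) and (3.13), we conclude that

$$
Z'_{h(\alpha)}(O)\le\text{const}\times e^{-2\lambda\mathcal A_*}\qquad\text{for generic }\ 0<\lambda<\alpha/Q,\tag{3.15}
$$

with a constant depending on $c$, $\alpha$ and $\lambda$.

### Summing over the spectrum

Choose a large integer $n$ and set $\alpha_j=jQ/2n$. For $j=1,\dots,n-1$, fix a generic $\lambda_j$ with $\alpha_{j-1}<\lambda_jQ<\alpha_j$. Given a primary with $h>0$, let $j\le n-1$ be the largest index with $h\ge h(\alpha_j)$. Then $r(h)\le2Q\alpha_{j+1}$.

If $j\ge1$, we use (3.7) to replace $h$ by $h(\alpha_j)$, and then use (3.15). The exponent obeys

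$$
2\lambda_j\mathcal A_*\ge2(1-\varepsilon)Q\alpha_{j-1}L\ge r(h)L-\Big(\varepsilon+\frac2n\Big)Q^2L.
$$

If $j=0$, we have $r(h)\le Q^2/n$, and we use $Z'_h(O)\le Z'_h(1)\le\text{const}$.

Only finitely many constants appear, so the estimate is uniform in $h$. Choose $\varepsilon$ and $n$ with $(\varepsilon+2/n)Q^2<\delta$. For sufficiently large $\ell$, (3.8) then gives

$$
Z_h(O)\le e^{\delta\ell}\,e^{-\mu h-r(h)\ell}\qquad\text{for all }h>0.\tag{3.16}
$$

Let $\Xi$ denote the argument of the logarithm in (1.4). For the vacuum module, $Z_0(O)\le Z_0(1)=1+O(e^{-4\ell})$. Using also $r(h)\le Q^2$ and $2\ell\ge\mu$, we have

$$
Z(O)\le\big(1+O(e^{-4\ell})\big)\,\Xi,\qquad Z(1)\le\text{const}\times e^{Q^2\ell}\,\Xi.
$$

Inserting these into (3.2),

$$
I\le\log\Xi+O(e^{-4\ell})+(1-p)(Q^2\ell+\text{const})+2H_2(p).
$$

By (3.12), the last three terms tend to zero at a rate that does not depend on the BCFT. This establishes (1.4).

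## 4 Lower bound and the Page curve

### 4.1 The reflected stress tensor

By (2.3), the bound (1.5) will follow if $D(\ell)\ge\ell/6-o(\ell)$, with an error depending only on $c$.

Restrict the two states defining $D$ to the stress tensor algebra. The BCFT vacuum becomes the chiral vacuum on $R\cup\bar R$. The vacuum without a boundary becomes the product of its two marginals. Thus $D$ is at least the mutual information between $\mathrm{Vir}(R)$ and $\mathrm{Vir}(\bar R)$.

Now apply section 2.2 separately to $R$ and $\bar R$, with marked points $\pm e^\ell$. Composing the chiral vacuum with $E\otimes\bar E$ gives a state of two auxiliary bosons, each of which is separately in its vacuum. By data processing, $D$ is at least the mutual information of this state. We will need only its two-point function.

### The two-point function

Let $j(u)=\partial_u\phi_0(x(u))$. Let $\mathcal W_\gamma(u)$ be the vacuum OPE block of two primaries of weight $h(\gamma)$, placed at $u$ and at the marked point, with $\langle\mathcal W_\gamma\rangle=1$. It has the same stress tensor correlators as $:\!e^{2\gamma\phi_0(x(u))}\!:$. By (2.8),

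$$
E(j(u))=\tfrac12\,\partial_u\partial_\gamma\mathcal W_\gamma(u)\big|_{\gamma=0}.\tag{4.1}
$$

The same holds for $u'\in\bar R$. The correlator of the two OPE blocks is the four-point vacuum block, whose crossed-channel cross-ratio is

$$
\zeta=\frac{2e^\ell(u-u')}{(e^\ell+u)(e^\ell-u')}.
$$

This is small when $u,|u'|\ll e^\ell$. For small $\gamma$ and $\gamma'$, the leading term comes from $\alpha_s=\gamma+\gamma'$. Since $h(\gamma+\gamma')-h(\gamma)-h(\gamma')=-2\gamma\gamma'$, we have [19]

$$
\langle\mathcal W_\gamma(u)\bar{\mathcal W}_{\gamma'}(u')\rangle=C(\gamma,\gamma')\,\zeta^{-2\gamma\gamma'}+O(\zeta^\kappa)\tag{4.2}
$$

for some $\kappa>0$. The residue of (2.5) gives

$$
C(\gamma,\gamma')=\frac{\Gamma_b(2Q)\,\Gamma_b(Q-2\gamma)\,\Gamma_b(Q-2\gamma')\,\Gamma_b(2Q-2\gamma-2\gamma')}{\Gamma_b(Q)\,\Gamma_b(2Q-2\gamma)\,\Gamma_b(2Q-2\gamma')\,\Gamma_b(Q-2\gamma-2\gamma')},
$$

which is analytic at the origin and equals one there.

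The error in (4.2) is uniform on small circles with $|\gamma'|=2|\gamma|$, since no poles pinch the contour there. We may therefore differentiate at the origin using Cauchy's formula. The result is

$$
\big\langle E(j(u))\,\bar E(\bar j(u'))\big\rangle=\tfrac14\partial_u\partial_{u'}\big[-2\log\zeta+O(\zeta^\kappa)\big]=-\frac1{2(u-u')^2}+\partial_u\partial_{u'}O(\zeta^\kappa).\tag{4.3}
$$

The leading term is the correlator of a single free boson on the whole line. Far from the ends of $R$ and $\bar R$, our two bosons thus have the two-point functions of a pure thermofield double state.

### Counting modes

In the coordinate $v=\log(e^\ell x)$, the boson on $R$ is exactly thermal, with occupation numbers $n(\omega)=1/(e^{2\pi\omega}-1)$. For $\varepsilon\ell<w<(1-\varepsilon)\ell$, the coordinates $v$ and $w$ agree up to exponentially small terms.

Following [23], divide a compact band of positive frequencies into windows $[\omega_i,\omega_i+\Delta]$ and form the wave packets

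$$
a_{ik}=\frac1{\sqrt\Delta}\int_{\omega_i}^{\omega_i+\Delta}d\omega\;e^{-2\pi\mathrm{i}k\omega/\Delta}\,a_\omega .
$$

These are independent oscillators centered at $v=2\pi k/\Delta$. Keep the $M\approx(1-2\varepsilon)\ell\Delta/2\pi$ values of $k$ with centers between $\varepsilon\ell$ and $(1-\varepsilon)\ell$. Let $\bar a_{ik}$ be the mirror packets in $\bar R$, and write $s(n)=(n+1)\log(n+1)-n\log n$.

The state of the $a_{ik}$ is Gaussian and factorizes over windows. In window $i$, the matrix $\langle a^\dagger_{ik}a_{ik'}\rangle$ has all eigenvalues at least $n(\omega_i+\Delta)$. The entropy of these modes is therefore at least $M\sum_is(n(\omega_i+\Delta))$. The same holds for the $\bar a_{ik}$.

By subadditivity, the joint entropy is at most the sum of the entropies of the pairs $(a_{ik},\bar a_{ik})$. Each of these is at most the entropy of the Gaussian state with the same second moments.

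As $\ell\to\infty$, these moments approach their thermofield double values, uniformly in $k$. To see this, approximate a packet in the thermal two-point norm by a smooth function of compact support. Equation (4.3) applies to the approximation after integrating by parts, and the Cauchy–Schwarz inequality controls the remainder.

The limiting values of $\langle a^\dagger a\rangle$ and $|\langle a\bar a\rangle|$ are the window averages of $n$ and $\sqrt{n(n+1)}$. The corresponding Gaussian entropy is $2s(\nu_i)$, where

$$
(\nu_i+\tfrac12)^2=(\langle a^\dagger a\rangle+\tfrac12)^2-|\langle a\bar a\rangle|^2.
$$

Combining the three entropies, we find

$$
\frac{D(\ell)}{\ell}\ge\frac{1-2\varepsilon}{\pi}\sum_i\Delta\,\big[s(n(\omega_i+\Delta))-s(\nu_i)\big]-o(1),\tag{4.4}
$$

where the error does not depend on the BCFT.

As $\Delta\to0$, $\nu_i\to0$ uniformly over the band. We then take $\varepsilon\to0$ and widen the band, so that the right side of (4.4) approaches

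$$
\frac1\pi\int_0^\infty d\omega\;s(n(\omega))=\frac16 .
$$

Since $c/6-1/6=Q^2$, this establishes (1.5).

### 4.2 The Page curve

Let $\ell_P=2\log g/Q^2$, so that (1.6) reads $N(h)\le g^{o(1)}e^{r(h)\ell_P+Kh}$. Let $h_0\ge0$ be a fixed lower bound on the non-vacuum weights, and take $\mu=K+1$ in (1.4).

Group the primaries below threshold into finitely many cells on which $r$ varies by at most $\varepsilon$. A cell starting at $r$ contributes at most $g^{o(1)}e^{(r+\varepsilon)\ell_P-r\ell}$ to the sum. Group those above threshold into unit intervals of $h$. These give a geometric series bounded by $g^{o(1)}e^{Q^2(\ell_P-\ell)}$. Since $\varepsilon$ is arbitrary,

$$
\sum_{h>0}e^{-\mu h-r(h)\ell}\le g^{o(1)}\max\Big\{e^{Q^2(\ell_P-\ell)},\;e^{r(h_0)(\ell_P-\ell)}\Big\}.\tag{4.5}
$$

We may always take $h_0=0$. Let $g\to\infty$ at fixed $\ell/\ell_P>0$, and then let $\delta\to0$. From (1.4), (1.5) and $I\ge0$, we obtain

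$$
I(\ell)=\max\big(2\log g-Q^2\ell,\;0\big)+o(\log g).\tag{4.6}
$$

Since $I$ and $D$ are monotonic, (2.3) gives $0\le-dI/d\ell\le\frac c6\coth\frac\ell2$. The convergence in (4.6) is therefore uniform for all $\ell\ge\ell(0)$. Using (2.2) and $\ell=2\eta+O(1)$, we arrive at the Page curve (1.7).

### 4.3 The state after the transition

Suppose now that $h_0>0$. For fixed $\ell/\ell_P>1$, the right side of (4.5) is a negative power of $g$. Taking $\delta$ arbitrarily small in (1.4), we find

$$
I(A:B)\to0\qquad\text{for }\ \eta\ge(1+\varepsilon)\,\frac{c_{bdy}}{c-1},\tag{4.7}
$$

for any $\varepsilon>0$.

By Pinsker's inequality, $\rho_{AB}$ approaches $\rho_A\otimes\rho_B$ in trace norm. By Uhlmann's theorem, an isometry acting only on the radiation then produces separate purifications of $A$ and $B$, with vanishing error. In gravitational language, the interior partners of each side are now contained in the radiation. This is a finite $c$ counterpart of the entanglement wedge transition in [1].

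We can also drop the sparseness condition. Assume only a gap $h_0>0$ and the Cardy-type bound $N(h)\le g^{2+o(1)}e^{Kh}$. The sum in (1.4) is then at most $g^{2+o(1)}e^{-r(h_0)\ell}$. At leading order, the time at which the two sides decouple obeys

$$
\frac{c_{bdy}}{c-1}\;\le\;\eta_{dec}\;\le\;\frac{c_{bdy}}{6\,r(h_0)}.\tag{4.8}
$$

The two ends coincide when the gap reaches $(c-1)/24$.

## 5 Discussion

### 5.1 A connection to random walks on hyperbolic surfaces

Brownian motion on the hyperbolic plane has spectral gap $1/4$ and produces entropy at rate $1$. On a compact hyperbolic surface with this gap, a direct $L^2$ estimate overestimates the mixing time by a factor of two. Conditioning on the typical distance travelled removes the discrepancy, and shows that mixing from a typical starting point occurs abruptly at the earliest possible time [11].

Our calculation has the same structure. The gap is $Q^2/4$, the entropy rate is $Q^2$, the volume is $g^2$, and the operator $\mathcal A$ plays the role of the distance. In this sense, the Page transition is a cutoff phenomenon. Its sharpness comes from the large number of boundary states and does not need a classical bulk.

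### 5.2 Limitations and future directions

The inequalities (1.4) and (1.5) hold for every BCFT in the class of section 2. In particular, at fixed $c$ and large $g$, the holographic formula (1.1) overestimates the entropy at $\eta=c_{bdy}/c$ by at least $(2/c-o(1))\log g$, whatever the spectrum.

The equality (1.7) needs the spectral condition (1.6). This is satisfied by the sum of the open and closed channel vacuum characters, which correspond to the two annulus saddles of the brane model [24]. That sum has no non-vacuum primaries below threshold, and has density $g^2\,\mathbb S_0(P)$ above it. However, we do not know an explicit sequence of compact BCFTs that satisfies (1.6), and we have not shown that the condition is necessary.

Our error terms are not uniform in $c$. The results apply when $\log g$ is taken large first, and complement the limit $c\to\infty$ at fixed $c_{bdy}/c$ studied in [1,3].

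Finally, the variance in (3.10) suggests that the corner of the Page curve is rounded by an error function, over a time of order $\sqrt{\log g}$. Establishing this would require sharper error terms in both bounds, and we leave it for future work.

## References

[1] M. Rozali, J. Sully, M. Van Raamsdonk, C. Waddell and D. Wakeham, *Information radiation in BCFT models of black holes*, arXiv:1910.12836.

[2] G. Penington, arXiv:1905.08255; A. Almheiri, N. Engelhardt, D. Marolf and H. Maxfield, arXiv:1905.08762; A. Almheiri, R. Mahajan, J. Maldacena and Y. Zhao, arXiv:1908.10996.

[3] J. Sully, M. Van Raamsdonk and D. Wakeham, *BCFT entanglement entropy at large central charge and the black hole interior*, arXiv:2004.13088.

[4] T. Hartman, *Entanglement entropy at large central charge*, arXiv:1303.6955.

[5] H. Geng, L.-Y. Hung and Y. Jiang, *It from ETH: Multi-interval entanglement and replica wormholes from large-c BCFT ensemble*, arXiv:2505.20385.

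[6] D. Buchholz, C. D'Antoni and R. Longo, *Nuclearity and thermal states in conformal field theory*, Commun. Math. Phys. 270 (2007) 267.

[7] F. Ceyhan and T. Faulkner, *Bounds on CFT correlations from the thermal partition function*, arXiv:2510.24042.

[8] H. F. Jia, *Vacuum correlation measures as CFT partition functions*, arXiv:2611.34922.

[9] F. Xu, *Mutual information and the global index for conformal nets*, arXiv:2612.01718.

[10] C. Asplund, A. Bernamonti, F. Galli and T. Hartman, *Entanglement scrambling in 2d conformal field theory*, arXiv:1506.03772.

[11] E. Lubetzky and Y. Peres, *Cutoff on all Ramanujan graphs*, arXiv:1507.04725; K. Golubev and A. Kamber, *Cutoff on hyperbolic surfaces*, arXiv:1712.10149.

[12] P. Sarnak and X. Xue, *Bounds for multiplicities of automorphic representations*, Duke Math. J. 64 (1991) 207.

[13] X. Dong, D. Harlow and D. Marolf, arXiv:1811.05382; C. Akers and P. Rath, arXiv:1811.05171.

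[14] L. McGough and H. Verlinde, arXiv:1308.2342; J. Lin, *Ryu-Takayanagi area from Virasoro modular data*, arXiv:2606.30723.

[15] P. Calabrese and J. Cardy, *Entanglement entropy and quantum field theory*, hep-th/0405152.

[16] M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, arXiv:1306.3142; M. Wilde, A. Winter and D. Yang, arXiv:1306.1586; M. Berta, V. Scholz and M. Tomamichel, arXiv:1608.05317.

[17] T. Eguchi and H. Ooguri, *Conformal and current algebras on a general Riemann surface*, Nucl. Phys. B 282 (1987) 308.

[18] B. Ponsot and J. Teschner, *Liouville bootstrap via harmonic analysis on a noncompact quantum group*, hep-th/9911110.

[19] S. Collier, Y. Gobeil, H. Maxfield and E. Perlmutter, *Quantum Regge trajectories and the Virasoro analytic bootstrap*, arXiv:1811.05710; Y. Kusuki, arXiv:1810.01335.

[20] D. Buchholz and H. Schulz-Mirbach, *Haag duality in conformal quantum field theory*, Rev. Math. Phys. 2 (1990) 105.

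[21] M. Takesaki, *Conditional expectations in von Neumann algebras*, J. Funct. Anal. 9 (1972) 306.

[22] A. L. Fitzpatrick, J. Kaplan, D. Li and J. Wang, *Exact Virasoro blocks from Wilson lines and background-independent operators*, arXiv:1612.06385.

[23] S. W. Hawking, *Particle creation by black holes*, Commun. Math. Phys. 43 (1975) 199.

[24] M. Fujita, T. Takayanagi and E. Tonni, *Aspects of AdS/BCFT*, arXiv:1108.5152.
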